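\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\Q}{\mathbb{Q}}\newcommand{\Z}{\mathbb{Z}}\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}\newcommand{\B}{\mathcal{B}}\newcommand{\OO}{\mathcal{O}}
\newcommand{\ba}{\boldsymbol{\alpha}}\newcommand{\bt}{\boldsymbol{\theta}}\newcommand{\bu}{\mathbf{u}}
\DeclareMathOperator{\Li}{Li}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\len}{length}

\title{Effective Measures with Optimal Exponents for Polylogarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Consider the Lerch functions $\Phi_s(x,z)=\sum_{n\ge1}z^n/(n+x)^s$, $1\le s\le r$, with a rational shift $x$, at $m$ distinct algebraic points near the origin. We prove an effective lower bound for polynomials in any prescribed linear combinations of their values. The bound is sensitive to the sizes of the individual coefficients, holds over any number field and at any place, and agrees with the box principle up to a factor $H^{\varepsilon}$. The condition on the points is \emph{polynomial} in $r$, $m$, $1/\varepsilon$ and the number of monomials. For instance, $\Li_r(1/q)$ has effective irrationality exponent at most $2+\varepsilon$ once $\log|q|\ge 2^{23}r^2\varepsilon^{-3}$. In a range of this order, the explicit Pad\'e approximants give an exponent larger than $r+1$, while the known construction giving $2+\varepsilon$ has size exponential in $r$.
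\end{abstract}
Mathematics Subject Classification (2020): 11J82 (primary); 11J72, 11J61 (secondary).

\section{Introduction}

We ask how small a linear form, or a polynomial, in values of polylogarithms can be. The expected answer is that the box principle is essentially sharp. In analogy with Lang's conjectures on logarithms \cite{La}, one should have
\begin{equation}\label{lang}
\Bigl|\lambda_0+\sum_{s=1}^r\lambda_s\Li_s(1/q)\Bigr|\gg H^{-\varepsilon}\prod_{s=1}^r\max(1,|\lambda_s|)^{-1}
\end{equation}
for integers $\lambda_s$ with $H=\max|\lambda_s|>0$. In particular each $\Li_s(1/q)$ should have irrationality exponent $2$. Bounds of this shape go back to A.~Baker \cite{Ba} for the exponential function.

Two classical approaches are available. The first uses explicit Pad\'e approximants. E.~M.~Niki\v{s}in \cite{Ni} and M.~Hata \cite{Ha} treated $1,\Li_1(1/q),\dots,\Li_r(1/q)$ for $\log|q|\gg r^2$. Building on G.~Rhin and P.~Toffin \cite{RT}, S.~David, N.~Hirata-Kohno and M.~Kawashima \cite{DHK} obtained an effective measure for $r$ Lerch functions at $m$ points, over a number field and at any place. Kawashima \cite{Ka} recently reached products and multiple polylogarithms, under a condition exponential in the total weight. These constructions approximate all the functions of the differential system at once, and the exponent reflects this. In \cite{DHK} it is at best $rm+1$, even for a form involving a single value.

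The second approach is the theory of $G$-functions of A.~I.~Galochkin \cite{Ga} and E.~Bombieri \cite{Bo}. There the graded Pad\'e approximations of G.~V.~Chudnovsky \cite{Ch}, see also W.~Zudilin \cite{Zu}, give the optimal exponent up to $\varepsilon$ for all sufficiently large $q$. Their auxiliary system is indexed by the monomials of a large degree in as many variables as the order of the differential system. Its size is exponential in $r$, and so is the resulting condition on $\log|q|$.

The subject moved quickly in 2026. In weight one, optimal but ineffective exponents are now known \cite{OA1,Ch2}. Algebraic independence theorems for periods, covering mixed Tate motives, have been announced by OpenAI \cite{OA2} and D.~Goel \cite{Go}. We know these through \cite{Xi}, where the statements are qualitative, and we do not use them. The quantitative question in higher weight is the subject of this article.

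We show that the optimal exponent, up to $\varepsilon$, holds effectively in a polynomial range. We do so in the refined form \eqref{lang}, for polynomials as well as linear forms, and in the setting of \cite{DHK}. This falls short of the full conjecture: the points must still be close to $0$, we cannot let $\varepsilon\to0$ at a fixed point, and irrational shifts are not treated.

\medskip
The obstacle is that the derivative of $\Li_r$ involves $\Li_{r-1}$. The usual proof of non-vanishing therefore brings in all the lower weights. We avoid this by deforming each linear combination $g(z)$ of Lerch functions into a series $G(z,w)$, polynomial in $w$, with $G(z,0)=g(z)$. Along $w=\log(z/\xi)$ it satisfies a \emph{first order} equation with coefficients rational in $z$ and $w$. Its derivatives at $z=\xi$ then involve no transcendental number other than $g(\xi)$. We construct Pad\'e type approximants whose coefficients are polynomials in $z$ and $w$.

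The deformation comes from the classical integral representation of the polylogarithm. The construction may be viewed as Chudnovsky's graded one with all his auxiliary variables restricted to a single curve, which is what makes its size polynomial. Siegel's lemma has also been combined with powers of the logarithm by S.~Fischler \cite{Fi2}, for another purpose. Our non-vanishing statement is a Shidlovsky lemma for several solutions at once, in the spirit of D.~Bertrand and F.~Beukers \cite{BB} and of \cite{Fi}. We prove it directly, since it is needed with unequal degrees and with an almost exact count.

\section{Notations and Main results}

Let $K$ be a number field. The absolute values $|\cdot|_v$ are normalized as in \cite{DHK}, so that the product formula holds without multiplicities. For archimedean $v$ we have $|\cdot|_v=|\cdot|^{\epsilon_v}$ with $\epsilon_v=[K_v:\mathbb R]/[K:\Q]$. For a non-zero vector or polynomial, $\|\cdot\|_v$ is the largest absolute value of a coefficient, $H=\prod_v\|\cdot\|_v$ and $h=\log H$. For $\beta\in K$ we write $h(\beta)=h(1,\beta)$. We put $\Delta_n=\mathrm{lcm}(1,\dots,n)$ and use Chebyshev's bound $\Delta_n\le e^{2n}$.

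Let $x\in\Q\cap[0,1)$ have denominator $b$. Let $\alpha_1,\dots,\alpha_m\in K^\times$ be pairwise distinct, and put
$$A_v=\max(1,|\alpha_1|_v,\dots,|\alpha_m|_v),\qquad h(\ba)=\sum_v\log A_v .$$
Fix $K$-linearly independent combinations
$$g_i(z)=\sum_{j=1}^m\sum_{s=1}^r c_{ijs}\,\Phi_s(x,\alpha_jz),\qquad c_{ijs}\in K,\quad 1\le i\le k .$$
Order $\Z_{\ge0}^k$ componentwise. Let $\M\subset\Z_{\ge0}^k$ be a finite set such that $\mu\le\nu\in\M$ implies $\mu\in\M$. We assume $N=\#\M\ge2$, and put
$$d=\max_{\mu\in\M}|\mu|,\qquad \sigma=h(\ba)+2brd ,$$
where $|\mu|=\mu_1+\dots+\mu_k$. Let $K[X]_\M$ be the span of the monomials $X^\mu$, $\mu\in\M$. Given a place $v_0$ and a non-zero $P=\sum\lambda_\mu X^\mu\in K[X]_\M$, define
$$H_\mu(P)=\max\Bigl(1,\ H(P)\,\max_{\nu\ge\mu}\frac{|\lambda_\nu|_{v_0}}{\|P\|_{v_0}}\Bigr).$$
Thus $1\le H_\mu(P)\le H_0(P)=H(P)$.

\begin{theorem}\label{main}
Let $0<\varepsilon\le1$. Let $v_0$ be any place of $K$ and let $\beta\in K^\times$ satisfy
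\begin{equation}\label{hyp}
\log|\beta|_{v_0}\ge 2^{14}\varepsilon^{-3}N^8\,mrd\,\sigma,\qquad
h(\beta)\le\Bigl(1+\frac{\varepsilon}{16N^2}\Bigr)\log|\beta|_{v_0}.
\end{equation}
Put $\bt=(g_1(1/\beta),\dots,g_k(1/\beta))\in K_{v_0}^k$. There is an effectively computable $C>0$, depending on these data, such that every non-zero $P\in K[X]_\M$ satisfies
$$|P(\bt)|_{v_0}\ \ge\ C\,\|P\|_{v_0}\,H(P)^{-\varepsilon}\prod_{\mu\in\M}H_\mu(P)^{-1}\ \ge\ C\,\|P\|_{v_0}\,H(P)^{-N-\varepsilon}.$$
\end{theorem}

\begin{remark}
(i) Let $K=\Q$, $v_0=\infty$, and let $P$ have coprime integer coefficients. Then $H_\mu=\max(1,\max_{\nu\ge\mu}|\lambda_\nu|)$, and the bound reads
$$|P(\bt)|\ge CH^{-\varepsilon}\prod_{\mu\ne0}H_\mu^{-1}.$$
By Minkowski's theorem on linear forms, this is best possible apart from the factor $H^{-\varepsilon}$.

(ii) The second condition in \eqref{hyp} holds when $\beta$ is a rational integer or a Pisot number, and when $\beta=p^{-M}$ and $v_0=p$. Neither condition involves the coefficients $c_{ijs}$.
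\end{remark}

\begin{corollary}\label{cor}
Let $q\in\Z$ with $|q|\ge2$, and let $0<\varepsilon\le1$. Let $\theta$ be a non-trivial rational linear combination of $\Li_1(1/q),\dots,\Li_r(1/q)$. All implied constants below are effective.
\begin{itemize}
\item[$(i)$] If $\log|q|\ge2^{23}r^2\varepsilon^{-3}$, then $|\theta-a/n|\gg n^{-2-\varepsilon}$ for all $a\in\Z$, $n\ge1$.
\item[$(ii)$] If $\log|q|\ge2^{15}(d+1)^{10}r^2\varepsilon^{-3}$, then $|P(\theta)|\gg H^{-d-\varepsilon}$ for all non-zero $P\in\Z[X]$ of degree at most $d$ with coefficients bounded by $H$.
\item[$(iii)$] If $\log|q|\ge2^{15}(r+1)^{10}\varepsilon^{-3}$, then \eqref{lang} holds.
\end{itemize}
\end{corollary}
\begin{proof}
Take $K=\Q$, $x=0$, $m=1$, $\alpha_1=1$ and $\beta=q$. Then \eqref{hyp} reduces to $\log|q|\ge2^{15}N^8r^2d^2\varepsilon^{-3}$. For $(i)$ and $(ii)$ take $k=1$, with $\M=\{0,1\}$ and $\M=\{0,\dots,d\}$ respectively. For $(iii)$ take $g_s=\Li_s$ and the $r+1$ monomials of degree at most $1$. In each case it suffices to consider polynomials with coprime coefficients.
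\end{proof}

The article is organized as follows. Section~\ref{pade} constructs the approximants (Proposition~\ref{construct}). Section~\ref{wronsk} shows that a small number of their derivatives span $K[X]_\M$ (Proposition~\ref{nonvan}). Section~\ref{estim} contains the estimates, the proof of Theorem~\ref{main}, and a comparison with earlier bounds. Examples are given in Section~\ref{examples}.

\section{Pad\'e approximants with logarithmic coefficients}\label{pade}

Let $w$ be a new variable, and let $\nabla=z\,\partial/\partial z+\partial/\partial w$ act on $K((z))[w]$. Define
$$\Psi_s(z,w)=\sum_{l=0}^{s-1}\frac{(-w)^l}{l!}\,\Phi_{s-l}(x,z),\qquad G_i(z,w)=\sum_{j,s}c_{ijs}\Psi_s(\alpha_jz,w).$$
Then $G_i(z,0)=g_i(z)$ and $\deg_wG_i<r$.

\begin{lemma}\label{first}
We have $(\nabla+x)\Psi_s=\dfrac{(-w)^{s-1}}{(s-1)!}\dfrac{z}{1-z}$. Consequently
$$\nabla G_i=-xG_i+R_i,\qquad R_i(z,w)=\sum_{j,s}c_{ijs}\frac{(-w)^{s-1}}{(s-1)!}\,\frac{\alpha_jz}{1-\alpha_jz}.$$
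\end{lemma}
\begin{proof}
Use $(z\,d/dz+x)\Phi_s=\Phi_{s-1}$ and $\Phi_0=z/(1-z)$. The sum telescopes.
\end{proof}

\begin{lemma}\label{indep}
The $rm$ series $\Phi_s(x,\alpha_jz)$ are algebraically independent over $K(z)$.
\end{lemma}
\begin{proof}
Embed $K$ in $\C$ and put $z=e^w$, with $w$ in a left half-plane. Let $\mathcal F=\C(w,e^{w/b})$. The functions $y_{js}=e^{xw}\Psi_s(\alpha_je^w,w)$ generate the same field over $\mathcal F$ as our series. By Lemma~\ref{first} their derivatives lie in $\mathcal F$.

Ostrowski's theorem \cite{Os} states that if primitives of elements of $\mathcal F$ are algebraically dependent over $\mathcal F$, then a non-trivial $\C$-linear combination of them lies in $\mathcal F$. Such a combination is meromorphic on $\C$, so its derivative has no residue. That derivative has the form
$$e^{xw}\sum_j\Lambda_j(w)\,\frac{\alpha_je^w}{1-\alpha_je^w},$$
with polynomials $\Lambda_j$ not all zero. Its residue at a solution of $\alpha_je^w=1$ is $-e^{xw}\Lambda_j(w)$. There are infinitely many such solutions for each $j$, a contradiction.
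\end{proof}

Extend $\nabla$ to a derivation of $K(z)[w,X_1,\dots,X_k]$ by $\nabla X_i=-xX_i+R_i$. The substitution $\iota\colon X_i\mapsto G_i$, with values in $K((z))[w]$, commutes with $\nabla$. Fix an integer $J>rd$. Let $U$ be the $K$-span of the monomials
$$w^lX^\mu,\qquad \mu\in\M,\quad l+r|\mu|<J,$$
and put $n_0=\dim U$ and $V=K(z)\otimes U$. With $\mathbf e_i$ the $i$-th unit vector, we have
\begin{equation}\label{conn}
\nabla(w^lX^\mu)=l\,w^{l-1}X^\mu-x|\mu|\,w^lX^\mu+\sum_i\mu_iR_i\,w^lX^{\mu-\mathbf e_i}.
\end{equation}
Hence $V$ is stable under $\nabla$. So are the subspaces
$$V(l)=\{F\in V:\ \deg_w\iota F<l\},\qquad 1\le l\le J.$$
Note that $V(J)=V$ and that $1,w,\dots,w^{l-1}\in V(l)$.

\begin{lemma}\label{dim}
$(i)$ The map $\iota$ is injective, and $V(l)$ has a basis contained in $U$.

$(ii)$ Let $E\subset V(l)$ be a $K(z)$-subspace whose span over $K(z,w)$ has dimension $e$. Then $\dim E\le el$.
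\end{lemma}
\begin{proof}
$(i)$ By Lemma~\ref{indep}, $w$ and the $\Phi_s(x,\alpha_jz)$ are independent variables over $K(z)$. The $G_i$ are linear forms in the $\Phi_s(x,\alpha_jz)$ with coefficients in $K[w]$. They are linearly independent over $K(w)$, because they are so at $w=0$. Thus $\iota$ is injective. The condition $\deg_w\iota F<l$ is a system of linear equations with coefficients in $K$.

$(ii)$ Fix $l'<l$. Take elements of $E$ whose images have degree exactly $l'$ in $w$, with leading coefficients linearly independent over $K(z)$. They are linearly independent over $K(z)[w]$, as one sees from the top coefficient of a relation. So each of the $l$ steps of the filtration of $E$ by degree has dimension at most $e$.
\end{proof}

\begin{definition}
A \emph{degree system} is a family of positive integers $(D_\mu)_{\mu\in\M}$ with $D_\mu\ge D_\nu$ whenever $\mu\le\nu$. We put $D=D_0$, $D_{\min}=\min D_\mu$ and $\Sigma=\sum D_\mu$. An element $F=\sum F_\mu X^\mu$ of $V$ is \emph{admissible} if, for every $\mu$, the coefficient $F_\mu$ lies in $z^{D-D_\mu}K[z,w]$ and has degree less than $D$ in $z$.
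\end{definition}

For $0\le t\le D$, let $N_t$ be the number of $\mu$ with $D_\mu>t$. Let $V^t\subset V$ be spanned by the $w^lX^\mu$ with $D_\mu>t$. By \eqref{conn}, the flag $V=V^0\supset\dots\supset V^D=0$ is stable under $\nabla$. Put
$$\Sigma(l)=\sum_{t=0}^{D-1}\dim\bigl(V(l)\cap V^t\bigr),\qquad \varrho=\max_{1\le l\le J}\frac{\Sigma(l)}{l}.$$
We have $\sum_{t<D}N_t=\Sigma$ and $\dim V^t\ge(J-rd)N_t$. Lemma~\ref{dim} gives $\dim(V(l)\cap V^t)\le lN_t$. Therefore
\begin{equation}\label{rho}
(1-rd/J)\,\Sigma\le\varrho\le\Sigma\le ND .
\end{equation}

From now on, $C$, $C_v$ and the constants in $O(\cdot)$ are effective and may change from line to line. They may depend on the data of Theorem~\ref{main}, on $J$, and on the parameter $\eta$ below. They depend neither on the degree system nor on $P$. Moreover $C_v=1$ for almost all $v$.

\begin{proposition}\label{construct}
Let $0<\eta<1$ and $T=\lfloor(1-\eta)\varrho\rfloor$. There is a non-zero admissible $F$ with $\iota F\in z^TK[[z]][w]$ whose vector of coefficients $\bu$ satisfies
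$$h(\bu)\le\sigma T/\eta+O(\log 2D).$$
\end{proposition}
\begin{proof}
Choose $l$ with $\Sigma(l)=\varrho l$. Choose in $U$ a basis $(e_i)$ of $V(l)$ adapted to the flag $V(l)\cap V^t$. Only finitely many flags can occur, so these bases can be fixed in advance. Let $t_i$ be the least $t$ with $e_i\notin V^t$. The elements $z^ne_i$, $D-t_i\le n<D$, are admissible and linearly independent over $K$. Their number is $\sum t_i=\varrho l$.

We look for $F$ in their span. The condition on $\iota F$ amounts to $lT\le(1-\eta)\varrho l$ linear equations. Each $\iota e_i$ is a fixed polynomial in $w$ and the $\Phi_s(x,\alpha_jz)$, of degree at most $d$ in the latter. So the coefficients of the equations are bounded by $C_vA_v^T(T+1)^{d\epsilon_v}$ at archimedean places, and by $C_vA_v^T|\Delta_{bT}|_v^{-rd}$ at finite places. The matrix of the system thus has height at most $\sigma T+O(\log 2D)$.

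We use Siegel's lemma in the form of Bombieri and Vaaler \cite[\S2.9]{BG}. A system of $M_1$ equations over $K$ in $M_2>M_1$ unknowns, whose matrix has height $\mathcal H$, has a non-zero solution of height at most
$$\frac{M_1}{M_2-M_1}\Bigl(\mathcal H+\frac12\log M_2\Bigr)+\frac{\log|\mathrm{disc}\,K|}{2[K:\Q]}.$$
Here $M_1/(M_2-M_1)\le1/\eta$. Passing to the monomial basis changes the height by $O(1)$.
\end{proof}

\section{Non-vanishing of the Wronskian}\label{wronsk}

Let $\xi\in K^\times$ be distinct from all $1/\alpha_j$, and let $\OO_\xi$ be the local ring of $K[z]$ at $\xi$. Define a homomorphism $\varphi\colon\OO_\xi[w,X]\to K[X][[\tau]]$ by $\varphi(z)=\xi(1+\tau)$, $\varphi(w)=\log(1+\tau)$ and
\begin{equation}\label{flow}
\varphi(X_i)=(1+\tau)^{-x}\Bigl(X_i+\int_0^\tau(1+\tau')^{x-1}\varphi(R_i)(\tau')\,d\tau'\Bigr).
\end{equation}
Then $\varphi\circ\nabla=(1+\tau)\frac{d}{d\tau}\circ\varphi$. For admissible $F$ we write
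$$\varphi(F)=\sum_{p\ge0}Q_p(X)\,\tau^p .$$
Since $\varphi(X_i)$ is affine in $X_i$, all the $Q_p$ lie in $K[X]_\M$. Put $c=mn_0^2+dn_0$.

\begin{proposition}\label{nonvan}
Let $F\ne0$ be admissible with $\iota F\in z^TK[[z]][w]$, where $T$ is an integer with
$$\Sigma-D_{\min}+c<T\le\varrho .$$
If $\kappa$ is an integer with $\kappa\ge J(\varrho-T)+c+n_0$, then $Q_0,\dots,Q_\kappa$ span $K[X]_\M$.
\end{proposition}

Let $E$ be the $K(z)$-span of all the $\nabla^pF$. Put $n_1=\dim E$ and $l=1+\deg_w\iota F$. Then $E\subset V(l)$, and
$$\Omega=F\wedge\nabla F\wedge\dots\wedge\nabla^{n_1-1}F\ne0 .$$
We shall count the zeros and poles of $\Omega$. This will show first that $E$ involves all $N$ monomials independently, and then that $\Omega$ cannot vanish much at $\xi$.

\subsection{First step: the poles}

For $\zeta\in\mathbb P^1(\overline K)$, let $\ord_\zeta\Omega$ be the least order at $\zeta$ of a coordinate of $\Omega$ in a basis of $\bigwedge^{n_1}U$. A non-zero rational function has as many zeros as poles, so $\sum_\zeta\ord_\zeta\Omega\le0$.

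The $R_i$ are regular at $0$ and at $\infty$, and have at most simple poles at the $1/\alpha_j$. Hence $\ord_\infty\Omega\ge-n_1D$ and $\ord_{1/\alpha_j}\Omega\ge-n_0^2$, while $\ord_\zeta\Omega\ge0$ at all other points. Thus
\begin{equation}\label{global}
0\le\ord_\xi\Omega\le n_1D+mn_0^2-\ord_0\Omega .
\end{equation}

For $\zeta=0$ or $\xi$, let $L_\zeta$ be the module of elements of $E$ that are regular at $\zeta$. It is saturated. So $\ord_\zeta\Omega$ is the length of its quotient by the submodule generated by $F,\dots,\nabla^{n_1-1}F$.

\subsection{Second step: the order at the origin}

Let $\OO=K[[z]]$. A hat will denote extension of scalars to $K((z))$, or completion in the case of $L_0$. We extend $\iota$ linearly to $\widehat V$, where it is no longer injective.

Let $L$ be a free $\OO$-module of finite rank with an operator $\nabla$ such that $\nabla(fe)=zf'e+f\nabla e$. Its \emph{exponents} are the eigenvalues of $\nabla$ on $L/zL$, and $\tr L$ is their sum. The trace is additive in exact sequences of such modules. If $L'\subset L$ is stable and of the same rank, the top exterior powers show that
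\begin{equation}\label{trace}
\len(L/L')=\tr L'-\tr L .
\end{equation}
The exponents of a saturated stable submodule are among those of $L$. Together with \eqref{trace}, this gives:

\smallskip\noindent
$(*)$ \emph{If the exponents of $L$ are rational and at least $\gamma$, then a stable submodule of rank $e$ has trace at least $e\gamma$.}
\smallskip

The $R_i$ vanish at $z=0$. By \eqref{conn}, the exponents of $\OO\otimes U$ are therefore the numbers $-x|\mu|\in[-d,0]$. In particular $\tr\widehat L_0\le0$.

We claim that $\iota\widehat E$ consists of all polynomials of degree less than $l$ in $w$. Indeed, suppose it contains $w^e+fw^{e-1}+\cdots$ with $e\ge1$. Then it contains the image $(e+zf')w^{e-1}+\cdots$ under $\nabla$. Here $e+zf'\neq0$, because $zf'$ has no constant term. The claim follows by descending induction from $e=l-1$.

Put $E'=\widehat E\cap\ker\iota$ and $k_t=\dim(E'\cap\widehat{V^t})$. Then $k_0=n_1-l$ and $k_D=0$.

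\begin{lemma}\label{order}
We have $\ \ord_\xi\Omega\le\sum_{t=0}^{D-1}(k_t+l)-lT+c$.
\end{lemma}
\begin{proof}
Let $L^*\subset\OO\otimes U$ be generated by the $z^{D-D_\mu}w^{l'}X^\mu$. It is stable under $\nabla$, by \eqref{conn} and the monotonicity of the $D_\mu$. Put
$$L_1=\{f\in\widehat E\cap L^*:\ \iota f\in z^T\OO[w]\}.$$
This is a stable submodule of $\widehat L_0$ containing all the $\nabla^pF$. By \eqref{trace},
$$\ord_0\Omega\ge\len(\widehat L_0/L_1)\ge\tr L_1 .$$

Filter $L_1$ by the submodules $L_1\cap E'\cap\widehat{V^t}$, $0\le t\le D$. The first quotient $L_1/(L_1\cap E')$ has rank $l$. It embeds in $\bigoplus_{l'<l}z^T\OO w^{l'}$, all of whose exponents equal $T$.

For $1\le t\le D$, the next quotient has rank $k_{t-1}-k_t$. It embeds in $(L^*\cap\widehat{V^{t-1}})/(L^*\cap\widehat{V^t})$, whose exponents are at least $D-t-d$. By $(*)$,
$$\tr L_1\ge lT+\sum_{t=1}^D(D-t-d)(k_{t-1}-k_t)\ge lT+D(n_1-l)-\sum_{t=0}^{D-1}k_t-dn_0 .$$
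It remains to insert this in \eqref{global}.
\end{proof}

Let $t<D$. The span of $1,w,\dots,w^{l-1}$ meets $\ker\iota$ trivially. Both this span and $E'\cap\widehat{V^t}$ lie in $\widehat{V(l)}\cap\widehat{V^t}$. Hence
\begin{equation}\label{kt}
k_t+l\le\dim\bigl(V(l)\cap V^t\bigr)\le lN_t .
\end{equation}
Lemma~\ref{order} and the definition of $\varrho$ now give
\begin{equation}\label{mult}
\ord_\xi\Omega\le\Sigma(l)-lT+c\le J(\varrho-T)+c .
\end{equation}

\subsection{Third step: the rank}

\begin{lemma}\label{rank}
The span of $E$ over $K(z,w)$ has dimension $N$.
\end{lemma}
\begin{proof}
Otherwise Lemma~\ref{dim} gives $k_t+l\le n_1\le(N-1)l$ for every $t$. Use this for $t<D_{\min}$, where $N_t=N$, and use \eqref{kt} for the other $t$. Lemma~\ref{order} yields
$$0\le l\,(\Sigma-D_{\min}-T)+c,$$
contrary to the assumption on $T$.
\end{proof}

\subsection{Last step}

Suppose that a non-zero linear form $\ell$ on $K[X]_\M$ vanishes on $Q_0,\dots,Q_\kappa$. Let $y=\ell\circ\varphi$, with $\ell$ applied to each coefficient in $\tau$. Then
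$$y(F)\in\tau^{\kappa+1}K[[\tau]],\qquad y\circ\nabla=(1+\tau)\tfrac{d}{d\tau}\circ y,$$
and $y(fF')=\varphi(f)\,y(F')$ for $f\in\OO_\xi[w]$. The series $y(X^\mu)$ have constant terms $\ell(X^\mu)$, so they are not all zero.

We first check that $y(F)\ne0$. Write $\nabla^pF=\sum_\mu F_{p,\mu}X^\mu$. If $y(F)=0$, then $\sum_\mu\varphi(F_{p,\mu})\,y(X^\mu)=0$ for every $p$. By Lemma~\ref{rank}, the matrix $(F_{p,\mu})$ has a non-zero minor of order $N$. Its image under $\varphi$ is non-zero, since $\log(1+\tau)$ is transcendental over $K(\tau)$. This forces all the $y(X^\mu)$ to vanish, a contradiction.

The ideal of $K[[\tau]]$ generated by $y(L_\xi)$ is therefore non-zero. It is stable under $d/d\tau$, so it is the unit ideal. Hence $y$ maps $L_\xi$ onto $K[[\tau]]/(\tau^{\kappa+2-n_1})$, and this map kills $\nabla^pF$ for $p<n_1$. We obtain $\ord_\xi\Omega\ge\kappa+2-n_1$, which contradicts \eqref{mult}. Proposition~\ref{nonvan} is proved.\qed

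\section{Estimates}\label{estim}

Assume \eqref{hyp}, and put $\xi=1/\beta$ and $B=\log|\beta|_{v_0}$. Then $4A_{v_0}|\xi|_{v_0}\le1/2$. In particular $\xi\neq1/\alpha_j$, and the series defining $\bt$ converge. Let $F$, $\bu$, $T$ be as in Proposition~\ref{construct}, and let $\kappa\ge1$. Put
$$\gamma_j=\frac{\alpha_j\xi}{1-\alpha_j\xi},\qquad\Gamma_v=\max(1,|\gamma_1|_v,\dots,|\gamma_m|_v),$$
$$\B_v=\begin{cases}\Gamma_v^\kappa\,(2^D4^\kappa)^{\epsilon_v}&\text{if }v\mid\infty,\\ \Gamma_v^\kappa\,|\Delta_\kappa^Jb^{2\kappa}|_v^{-1}&\text{otherwise.}\end{cases}$$
Since $h(\gamma_j)\le h(\beta)+h(\ba)+\log2$, we have
\begin{equation}\label{sumB}
\sum_v\log\B_v\le D\log2+\kappa\bigl(m\,h(\beta)+3m\sigma+2J\bigr).
\end{equation}

\begin{lemma}\label{bounds}
Let $p\le\kappa$, and let $Q_{p,\mu}$ be the coefficient of $X^\mu$ in $Q_p$. Then
\begin{itemize}
\item[$(i)$] $|Q_{p,\mu}|_v\le C_v\|\bu\|_v\B_v\max(1,|\xi|_v)^D$ for every $v$;
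\item[$(ii)$] $|Q_{p,\mu}|_{v_0}\le C\|\bu\|_{v_0}\B_{v_0}|\xi|_{v_0}^{D-D_\mu}$;
\item[$(iii)$] $|Q_p(\bt)|_{v_0}\le C\|\bu\|_{v_0}\B_{v_0}(4A_{v_0}|\xi|_{v_0})^T$.
\end{itemize}
\end{lemma}
\begin{proof}
We have
$$\varphi(z^nw^lX^\nu)=\xi^n(1+\tau)^n\varphi(w^lX^\nu),\qquad \varphi\Bigl(\frac{\alpha_jz}{1-\alpha_jz}\Bigr)=\frac{\gamma_j(1+\tau)}{1-\gamma_j\tau}.$$
Only $\nu\ge\mu$ contribute to $Q_{p,\mu}$, and then $D-D_\mu\le D-D_\nu\le n<D$. For $(i)$ and $(ii)$, it therefore suffices to bound the coefficients of order $p\le\kappa$ in $(1+\tau)^n\varphi(w^lX^\nu)$.

Let $v$ be archimedean. Apply Cauchy's inequality on the circle $|\tau|=1/(4\max_j(1,|\gamma_j|))$. There $|1+\tau|^n\le(5/4)^D$, and the finitely many series $\varphi(w^lX^\nu)$ are holomorphic and bounded. The $O(D)$ terms of $F$ are absorbed on replacing $5/4$ by $2$.

For the finite places, say that a series $\sum f_p\tau^p$ has type $e$ if
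$$|f_p|_v\le C_v\,|\Delta_\kappa|_v^{-e}\bigl(\Gamma_v|b|_v^{-2}\bigr)^p\qquad\text{for all }p\le\kappa\text{ and all finite }v.$$
Types add under multiplication, and integration raises the type by $1$. The series $\gamma_j(1+\tau)/(1-\gamma_j\tau)$ have type $0$. So do the $(1+\tau)^a$ with $a\in b^{-1}\Z$, because $b^{2p}\binom ap\in\Z$. Hence $\log(1+\tau)$ has type $1$, and \eqref{flow} shows that $\varphi(X_i)$ has type $r$. So $(1+\tau)^n\varphi(w^lX^\nu)$ has type $l+r|\nu|<J$. This proves $(i)$ and $(ii)$.

For $(iii)$, consider $G_i(\xi(1+\tau),\log(1+\tau))\in K_{v_0}[[\tau]]$. By Lemma~\ref{first} it satisfies the same first order equation as $\varphi(X_i)$, and its constant term is $g_i(\xi)$. It therefore equals $\varphi(X_i)$ evaluated at $X=\bt$. Writing $\iota F=\sum_{n\ge T}\sum_{l<J}f_{n,l}z^nw^l$, we get
$$\sum_pQ_p(\bt)\tau^p=\sum_{n\ge T}\sum_{l<J}f_{n,l}\,\xi^n(1+\tau)^n\log^l(1+\tau).$$
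The numbers $|n+x|_{v_0}^{-1}$ grow at most polynomially in $n$, so $|f_{n,l}|_{v_0}\le C\|\bu\|_{v_0}(2A_{v_0})^n$. As above, the coefficient of $\tau^p$ in $(1+\tau)^n\log^l(1+\tau)$ is at most $C\,2^n\B_{v_0}$ at $v_0$. Summing the geometric series gives $(iii)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We fix
$$\delta=\frac{\varepsilon}{4N}\le\frac18,\qquad J=\Bigl\lceil\frac{4rdN}{\delta}\Bigr\rceil\le\frac{5rdN}{\delta},\qquad\eta=\frac{\delta}{16mN^2J}.$$
Then \eqref{hyp} becomes
\begin{equation}\label{hyp2}
B\ge2^8\delta^{-3}N^5mrd\,\sigma,\qquad 0\le h(\beta)-B\le\frac{\delta}{4N}B .
\end{equation}

Let $P=\sum\lambda_\mu X^\mu\ne0$, and write $H=H(P)$ and $H_\mu=H_\mu(P)$. Let $D^*$ be a large integer, chosen effectively and independently of $P$. Put
$$D=D^*+\Bigl\lceil\frac{\log H}{(1-2\delta)B}\Bigr\rceil,\qquad D_\mu=D-\Bigl\lfloor\frac{\log(H/H_\mu)}{B}\Bigr\rfloor .$$
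This is a degree system, and it satisfies
\begin{equation}\label{choice}
\log H\le(1-2\delta)BD,\qquad D_{\min}\ge2\delta D,\qquad|\lambda_\mu|_{v_0}\le\|P\|_{v_0}|\xi|_{v_0}^{D-D_\mu}.
\end{equation}

Take $F$, $\bu$, $T$ from Proposition~\ref{construct}, and put $\kappa=\lceil J(\varrho-T)\rceil+c+n_0$. By \eqref{rho},
\begin{equation}\label{small}
0\le\Sigma-T\le\frac{5\delta}{16}D+1,\qquad N\kappa\le\frac{\delta}{16m}D+O(1).
\end{equation}
For large $D^*$ we thus have $T>\Sigma-D_{\min}+c$, and Proposition~\ref{nonvan} applies. So $P$ can be completed to a basis of $K[X]_\M$ by $N-1$ of the $Q_p$, $p\le\kappa$. Let $\Theta\in K^\times$ be the determinant of their coefficients.

For $v\ne v_0$, Lemma~\ref{bounds}~$(i)$ gives
$$|\Theta|_v\le C_v\|P\|_v\bigl(\|\bu\|_v\B_v\max(1,|\xi|_v)^D\bigr)^{N-1}.$$
At $v_0$, we replace the column of constant terms by the column of values at $\bt$. This does not change $\Theta$. Note that $\sum_{\mu\ne0}(D-D_\mu)=ND-\Sigma$. By \eqref{choice} and Lemma~\ref{bounds}~$(ii)$, $(iii)$,
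$$|\Theta|_{v_0}\le C\|P\|_{v_0}\bigl(\|\bu\|_{v_0}\B_{v_0}\bigr)^{N-1}e^{-B(ND-\Sigma)}\,Y,$$
where
$$Y=\max\Bigl(\frac{|P(\bt)|_{v_0}}{\|P\|_{v_0}},\ (4A_{v_0})^Te^{-BT}\Bigr).$$
The product formula and the first inequality of \eqref{choice} yield
\begin{equation}\label{key}
\log Y\ge-B\Sigma+2\delta BD-\mathcal E-O(1),
\end{equation}
where
$$\mathcal E=N\Bigl(h(\bu)+\sum_v\log\B_v+D\,(h(\beta)-B)\Bigr).$$

We now bound the error terms by means of Proposition~\ref{construct}, \eqref{hyp2} and \eqref{small}. Up to $O(\log2D)$, we have
\begin{align*}
Nh(\bu)\le80\,\delta^{-2}N^5mrd\,\sigma D&\le\tfrac5{16}\,\delta BD,\\
N\kappa m\,h(\beta)&\le\tfrac18\,\delta BD,\\
ND\,(h(\beta)-B)&\le\tfrac14\,\delta BD,\\
B(\Sigma-T)&\le\tfrac5{16}\,\delta BD,\\
ND\log2+N\kappa(3m\sigma+2J)+T\log(4A_{v_0})\le3N\sigma D&\le\tfrac14\,\delta BD .
\end{align*}
Adding these and using \eqref{sumB}, we find
$$\mathcal E+B(\Sigma-T)+T\log(4A_{v_0})\le\tfrac54\,\delta BD+O(\log2D).$$
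For large $D^*$, inequality \eqref{key} therefore gives
$$\log Y>T\log(4A_{v_0})-BT\ge-B\Sigma .$$
So the maximum defining $Y$ is attained by its first term, and
$$|P(\bt)|_{v_0}\ge\|P\|_{v_0}\,e^{-B\Sigma}.$$
Finally, $BD_\mu\le\log H_\mu+\frac{2\delta}{1-2\delta}\log H+B(D^*+2)$ and $\frac{2N\delta}{1-2\delta}\le\varepsilon$. The theorem follows, with $C=e^{-NB(D^*+2)}$.\qed

\subsection{Comparison with earlier bounds}

Take $K=\Q$, $x=0$, $m=1$, $\alpha_1=1$ and $\beta=q$. The measure of \cite{DHK} applies for $\log|q|>r^2+O(r\log r)$. The irrationality exponent that it gives for $\Li_r(1/q)$ tends to $r+1$ as $|q|\to\infty$. For fixed $\varepsilon$, Corollary~\ref{cor}~$(i)$ gives $2+\varepsilon$ under a condition of the same order in $r$. Our numerical constant is much larger, so for moderate $q$ the bounds of \cite{Ha} and \cite{DHK} remain the ones to use.

A polynomial of degree $d$ in $\Li_r(1/q)$ has total weight $rd$. The criterion of \cite{Ka} then requires $\log|q|>rd\,(2^{rd}-1)$. The differential system used in the method of \cite{Ga,Bo} has order at least $\binom{r+d}{d}$. Corollary~\ref{cor}~$(ii)$ requires only $\log|q|\gg r^2d^{10}\varepsilon^{-3}$, and gives the exponent $d+\varepsilon$.

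\section{Examples of Theorem \ref{main}}\label{examples}

\begin{example}
Let $K=\Q$, $x=0$ and $\ba=(1,1/2,\dots,1/m)$, so that $h(\ba)\le2m$. Let $q$ be an integer with $\log|q|\ge2^{15}(rm+1)^{10}\varepsilon^{-3}$. Then
$$\Bigl|\lambda_0+\sum_{j=1}^m\sum_{s=1}^r\lambda_{js}\Li_s\Bigl(\frac1{jq}\Bigr)\Bigr|\ge CH^{-\varepsilon}\prod_{j,s}\max(1,|\lambda_{js}|)^{-1}$$
for every non-zero integer vector $(\lambda_0,\lambda_{js})$ with entries bounded by $H$.
\end{example}

\begin{example}
Let $\phi=(1+\sqrt5)/2$, $K=\Q(\sqrt5)$ and $\beta=\phi^M$. Let $v_0$ be the real place at which $\phi>1$. Then $h(\beta)=\log|\beta|_{v_0}=\frac M2\log\phi$. If $M\log\phi\ge2^{24}r^2\varepsilon^{-3}$, we obtain Roth's inequality over $K$, with an effective constant:
$$|\Li_r(\phi^{-M})-\gamma|_{v_0}\ge C\,H(1,\gamma)^{-2-\varepsilon}\qquad\text{for all }\gamma\in K .$$
\end{example}

\begin{example}
Let $p$ be a prime, $K=\Q$, $v_0=p$ and $\beta=p^{-M}$. Suppose that $M\log p\ge2^{15}b\,(d+1)^{10}r^2\varepsilon^{-3}$. Then the $p$-adic Lerch value satisfies
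$$\bigl|P\bigl(\Phi_r(x,p^M)\bigr)\bigr|_p\ge CH^{-d-1-\varepsilon}$$
for every non-zero $P\in\Z[X]$ of degree at most $d$ with coefficients bounded by $H$. By the box principle, $d+1$ cannot be replaced by a number smaller than $d+1-\varepsilon$.
\end{example}

\begin{thebibliography}{99}
\bibitem{Ba} A.~Baker, \emph{On some Diophantine inequalities involving the exponential function}, Canad. J. Math. \textbf{17} (1965), 616--626.
\bibitem{BB} D.~Bertrand and F.~Beukers, \emph{\'Equations diff\'erentielles lin\'eaires et majorations de multiplicit\'es}, Ann. Sci. \'Ecole Norm. Sup. \textbf{18} (1985), 181--192.
\bibitem{Bo} E.~Bombieri, \emph{On $G$-functions}, in: Recent progress in analytic number theory, Vol.~2, Academic Press, 1981, 1--67.
\bibitem{BG} E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine Geometry}, Cambridge Univ. Press, 2006.
\bibitem{Ch} G.~V.~Chudnovsky, \emph{On applications of Diophantine approximations}, Proc. Nat. Acad. Sci. U.S.A. \textbf{81} (1984).
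\bibitem{Ch2} G.~V.~Chudnovsky, \emph{Linear forms in logarithms of rational numbers: an ineffective measure with the best possible exponent}, arXiv:2611.30820.
\bibitem{DHK} S.~David, N.~Hirata-Kohno and M.~Kawashima, \emph{Linear forms in polylogarithms}, arXiv preprint, October 2020.
\bibitem{Fi} S.~Fischler, \emph{Shidlovsky's multiplicity estimate and irrationality of zeta values}, J. Aust. Math. Soc. \textbf{105} (2018), 145--172.
\bibitem{Fi2} S.~Fischler, \emph{Linear independence of odd zeta values using Siegel's lemma}, arXiv:2109.10136.
\bibitem{Ga} A.~I.~Galochkin, \emph{Lower bounds of polynomials in the values of a certain class of analytic functions}, Mat. Sb. \textbf{95 (137)} (1974), 396--417.
\bibitem{Go} D.~Goel, \emph{Grothendieck's (1966) period conjecture holds for mixed Tate motives over every number field}, preprint, 2026, Hexagon 2612.01575.
\bibitem{Ha} M.~Hata, \emph{On the linear independence of the values of polylogarithmic functions}, J. Math. Pures Appl. \textbf{69} (1990), 133--173.
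\bibitem{Ka} M.~Kawashima, \emph{Linear independence of periods related to polylogarithms}, arXiv:2605.17756.
\bibitem{La} S.~Lang, \emph{Elliptic Curves: Diophantine Analysis}, Springer, 1978.
\bibitem{Xi} Li Xiang, \emph{Joint algebraic independence of Gamma values, prime logarithms, odd zeta and even beta values}, arXiv:2612.21001.
\bibitem{Ni} E.~M.~Niki\v{s}in, \emph{Irrationality of values of functions $F(x,s)$}, Mat. Sb. \textbf{109 (151)} (1979), 410--417.
\bibitem{OA1} OpenAI, \emph{The irrationality exponent of $\pi$ is $2$}, preprint, September 24, 2026.
\bibitem{OA2} OpenAI, \emph{Monodromy and algebraic relations among periods}, preprint, December 11, 2026.
\bibitem{Os} A.~Ostrowski, \emph{Sur les relations alg\'ebriques entre les int\'egrales ind\'efinies}, Acta Math. \textbf{78} (1946), 315--318.
\bibitem{RT} G.~Rhin and P.~Toffin, \emph{Approximants de Pad\'e simultan\'es de logarithmes}, J. Number Theory \textbf{24} (1986), 284--297.
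\bibitem{Zu} W.~Zudilin, \emph{On a measure of irrationality for values of $G$-functions}, Izv. Math. \textbf{60} (1996), 91--118.
\end{thebibliography}
\end{document}
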